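\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Prob}{\operatorname{Prob}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}

\title[Line arrangements and products of free groups]{The characterization of a line arrangement whose group is virtually, coarsely or measurably a direct product of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Fan and of Eliyahu, Liberman, Schaps and Teicher, the group of a complex line arrangement is a direct product of free groups exactly when the graph of multiple points has no cycle. We prove that a cycle also prevents the group from being commensurable, quasi-isometric or measure equivalent to a direct product of free groups, or even of hyperbolic groups. We also prove a profinite version, and we extend the obstruction to all smooth quasi-projective varieties.
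\end{abstract}
\maketitle

\section{Introduction}

A line arrangement is a finite set $\Sigma$ of lines in $\CP^2$, and its group is $G=\pi_1(\CP^2-\Sigma)$. The incidences among the lines do not determine $G$, and a basic problem is to decide which properties of $G$ they do determine.

Call a point \emph{multiple} if it lies on at least three lines of $\Sigma$. Joining the multiple points of each line by a path gives a graph, and $\beta(\Sigma)$ denotes the number of its independent cycles.

In 1978, Oka and Sakamoto \cite{OS} showed that the group of a union of two affine curves in general position is the direct product of their groups. In 1997, Fan \cite{Fa} proved that $G$ is a direct product of free groups when $\beta(\Sigma)=0$. He conjectured the converse, which Eliyahu, Liberman, Schaps and Teicher proved in \cite{ELST}.

Williams \cite{Wi1} then showed that such a group determines the homotopy type of the complement, and in \cite{Wi2} he gave a converse of the Oka--Sakamoto theorem for arrangements. Dimca, Papadima and Suciu \cite{DPS} proved that a quasi-projective right-angled Artin group is a product of free groups. Cohen, Falk and Randell \cite{CFR1} studied the natural map from $G$ to a product of free groups, and identified its cokernel with the first cohomology of an incidence graph.

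The converses in \cite{ELST,Wi2} start from a splitting of $G$ itself, and they use the lower central series or the characteristic varieties. These invariants are not preserved by commensurability, quasi-isometry or measure equivalence. Moreover, a group can be quasi-isometric and measure equivalent to $\F_2\times\F_2$ and still be simple \cite{BM}.

In this paper we show that Fan's condition is nevertheless detected by all these equivalence relations. We prove (Theorem \ref{main}) that \emph{each of the following conditions is equivalent to $\beta(\Sigma)=0$:}
\begin{itemize}
\item $G$ is quasi-isometric to a direct product of hyperbolic groups and a nilpotent group;
\item $G$ is measure equivalent to a direct product of hyperbolic groups and an amenable group;
\item a subgroup of finite index in $G$ is a direct product of groups, none of which contains $\F_2\times\Z$;
\item an open subgroup of $\widehat G$ is a direct product of free profinite groups;
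\item $G$ is residually free and of type $FP_\infty$.
\end{itemize}
The reason is that a cycle forces a copy of $\F_2\times\Z$ into a single factor. We prove this for every smooth quasi-projective variety, with a linear dependence among pencils in place of a cycle (Theorem \ref{general}). We also obtain a version of Williams's theorem for subgroups of finite index (Theorem \ref{virtualOS}).

The virtual, profinite and measurable parts of Theorem \ref{general} allow arbitrary factors. The coarse part assumes that the group coarsely preserves the factors. This is automatic in the case listed above \cite{KKL}, but we do not know whether it can be dropped in general.

The paper is arranged as follows. Section 2 contains the definitions. Section 3 introduces support functions, which record the factors on which a homomorphism depends, and shows how a cycle constrains them. Sections 4, 5 and 6 construct support functions for virtual, coarse and measurable products. Section 7 contains the main theorems.

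\section{Definitions and notations}

All direct products have finitely many factors. We write $\F_n$ for the free group of rank $n$, and we count $\Z$ as a free group. The profinite completion of $G$ is $\widehat G$.

\subsection{Line arrangements}
Let $I(\Sigma)$ be the bipartite graph whose vertices are the lines and the multiple points of $\Sigma$, with an edge for each incidence. Replacing the star of each line by a path gives Fan's graph and does not change the first Betti number. So $\beta(\Sigma)=b_1(I(\Sigma))$.

Evaluation on meridians identifies $\operatorname{Hom}(G,\Z)$ with the vectors in $\Z^\Sigma$ whose coordinates sum to zero. We write $e_L$, $L\in\Sigma$, for the standard basis of $\Z^\Sigma$.

\subsection{Pencils}
Let $U$ be a smooth connected complex quasi-projective variety, and let $G=\pi_1(U)$.

\begin{defn}
A \emph{pencil} on $U$ is a dominant morphism $f:U\to C_f$, with connected general fibre, to a smooth affine curve whose fundamental group $F_f$ is nonabelian. Two pencils $f,f'$ are \emph{distinct} if $(f,f'):U\to C_f\times C_{f'}$ is dominant.
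\end{defn}

The group $F_f$ is free of finite rank. The map $f_*:G\to F_f$ is onto, because $f$ is a fibre bundle with connected fibre over a Zariski open subset of $C_f$.

\begin{defn}
Pairwise distinct pencils $f_1,\dots,f_r$ are \emph{dependent} if there are homomorphisms $\chi_j:G\to\Z$, not all zero, such that $\chi_j$ factors through $(f_j)_*$ and $\sum_j\chi_j=0$.
\end{defn}

Let $U=\CP^2-\Sigma$. Projection from a point $p$ of multiplicity $m\ge3$ is a pencil $f_p$ whose base is $\CP^1$ minus $m$ points. Different points give distinct pencils. If $L$ and $L'$ pass through $p$, then $e_L-e_{L'}$ factors through $(f_p)_*$, since it is the winding number of the ratio of their equations. The next observation is well known; compare \cite{CFR1,Wi2}.

\begin{lem}\label{cycle}
Let $L_1,p_1,\dots,L_r,p_r$ be a cycle in $I(\Sigma)$, and put $L_{r+1}=L_1$. Then $\chi_j=e_{L_j}-e_{L_{j+1}}$ factors through $(f_{p_j})_*$. The sum of the $\chi_j$ is zero, and no proper nonempty subsum is zero. In particular, the pencils $f_{p_j}$ are dependent.
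\end{lem}

\begin{proof}
The lines $L_j$ and $L_{j+1}$ meet at $p_j$, and $L_1,\dots,L_r$ are different.
\end{proof}

\subsection{Equivalences of groups}
We regard a connected graph as its vertex set with the path metric, and give products the $\ell^1$-metric. Finitely generated groups carry word metrics. A \emph{slice in direction $i$} of a product is a subset obtained by fixing all coordinates except the $i$-th.

A \emph{coupling} of countable groups $R$ and $\Lambda$ is a nonzero standard $\sigma$-finite measure space $(\Omega,m)$ with commuting measure preserving actions of $R$ and $\Lambda$, each having a measurable fundamental domain. If there is a coupling in which the fundamental domain of $\Lambda$ has finite measure, then $R$ \emph{measurably embeds} in $\Lambda$. If there is one in which both have finite measure, the groups are \emph{measure equivalent}. In that case the coupling can be chosen ergodic under $R\times\Lambda$ \cite[Lemma 2.2]{Fu}.

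\section{The support of a pencil}

We first show that two pencils together detect a copy of $R=\F_2\times\Z$.

\begin{lem}\label{subgroup}
Let $f,f'$ be distinct pencils on $U$, and let
$$\Phi=(f_*,f'_*):G\to F_f\times F_{f'}.$$
There is a homomorphism $\iota:R\to G$ such that $\Phi\iota$ is injective, is a quasi-isometric embedding, and induces an injection of profinite completions.
\end{lem}

\begin{proof}
Choose a smooth projective compactification of $U$ whose boundary $D$ is a simple normal crossing divisor, and on which $f,f'$ extend to morphisms $\bar f,\bar f'$ to the completed curves. The map $(\bar f,\bar f')$ is onto. Let $b$ be a puncture of $C_{f'}$. The divisor $(\bar f')^{-1}(b)$ lies in $D$, and one of its components $E$ is mapped onto the completed curve by $\bar f$.

Let $E^\circ$ be the set of points of $E\cap\bar f^{-1}(C_f)$ lying on no other component of $D$. As $E^\circ\to C_f$ is dominant, the image of $\pi_1(E^\circ)$ has finite index in $F_f$. Hence there is a map $S^1\vee S^1\to E^\circ$ inducing an injection $\alpha:\F_2\to F_f$.

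The normal circle bundle of $E^\circ$ is oriented, so its pullback to $S^1\vee S^1$ is trivial. A thin tubular neighbourhood therefore gives a map $(S^1\vee S^1)\times S^1\to U$. Let $\iota$ be the induced homomorphism. The last circle is a meridian of $E$. It is killed by $f_*$, and $f'_*$ sends it to a positive power $w\neq1$ of a loop around $b$. Thus
$$\Phi\iota(a,n)=(\alpha(a),\alpha'(a)w^n)$$
for some homomorphism $\alpha':\F_2\to F_{f'}$.

By M.~Hall's theorem \cite{Ha}, a finitely generated subgroup of a free group is a retract of a subgroup of finite index. So $\alpha$ and $n\mapsto w^n$ are quasi-isometric embeddings, and they are injective on profinite completions. The three assertions now follow from the formula.
\end{proof}

Let $\mathcal T$ be the class of direct products of free groups of finite rank.

\begin{defn}
A \emph{support function} on $G$ assigns to every homomorphism $\phi:G\to Q$, with $Q\in\mathcal T$, a subset $\sigma(\phi)$ of a fixed finite set, subject to the following conditions.
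\begin{enumerate}
\item[(S1)] We have $\sigma(\psi\circ\phi)\subseteq\sigma(\phi)$ for every homomorphism $\psi$ between groups in $\mathcal T$, and $\sigma((\phi,\phi'))\subseteq\sigma(\phi)\cup\sigma(\phi')$.
\item[(S2)] If $\chi:G\to\Z$ and $\sigma(\chi)=\emptyset$, then $\chi=0$.
\item[(S3)] If $\rho$ is a surjection onto a nonabelian free group, then $\sigma(\rho)$ has at most one element.
\end{enumerate}
\end{defn}

For a pencil $f$, these conditions show that $\sigma(f_*)$ has exactly one element. We call it the \emph{colour} of $f$.

\begin{prop}\label{colour}
Let $\sigma$ be a support function on $G$. Suppose that $\sum_j\chi_j=0$, where $\chi_j:G\to\Z$ factors through a pencil $f_j$. Then for every $i$, the sum of the $\chi_j$ with $f_j$ of colour $i$ is zero. Consequently:
\begin{enumerate}
\item in a dependent family of pencils, two members have the same colour;
\item for a line arrangement, all the multiple points on a cycle give pencils of the same colour.
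\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the colour $i$ and some other colour both occur. Let $\chi$ be the sum in question. By (S1), $\sigma(\chi)\subseteq\{i\}$. But $-\chi$ is the sum of the remaining $\chi_j$, so (S1) also gives $i\notin\sigma(\chi)$. By (S2), $\chi=0$. This implies (1), and with Lemma \ref{cycle} it implies (2).
\end{proof}

\section{Fundamental groups which are virtually products}

\begin{prop}\label{virtual}
Let $G$ be finitely generated.
\begin{enumerate}
\item If $H=\Lambda_1\times\dots\times\Lambda_k$ has finite index in $G$, then $\sigma(\phi)=\{i:\phi(\Lambda_i)\ne1\}$ is a support function.
\item If $H=\Lambda_1\times\dots\times\Lambda_k$ is an open subgroup of $\widehat G$ with closed factors, then $\sigma(\phi)=\{i:\widehat\phi(\Lambda_i)\ne1\}$ is a support function.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (S1) is clear, and (S2) holds because $\Z$ and $\widehat\Z$ are torsion-free.

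For (S3) in case (1), the group $\rho(H)$ is nonabelian free of finite rank. The groups $\rho(\Lambda_i)$ are finitely generated normal subgroups of it, so each is trivial or of finite index. If two were nontrivial, their intersection would be an abelian subgroup of finite index, which is impossible.

The same argument applies in case (2). Indeed, an open subgroup of a free profinite group of finite rank at least $2$ is again such a group \cite[Theorem 3.6.2]{RZ}. In such a group, a nontrivial topologically finitely generated closed normal subgroup is open \cite{Ja}.
\end{proof}

\section{Fundamental groups which are quasi-isometric to products}

\begin{defn}\label{coarse}
A \emph{coarse product decomposition} of a finitely generated group $G$ is a quasi-isometry
$$q=(q_0,\dots,q_k):G\to X_0\times X_1\times\dots\times X_k$$
with the following properties. The graph $X_0$ is a Cayley graph of a finitely generated nilpotent group, possibly trivial. The graphs $X_1,\dots,X_k$ are connected and of bounded valence. There are a subgroup $G_0$ of finite index and a constant $\kappa$ such that
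\begin{equation}\label{inv}
d(q_i(gh),q_i(gh'))\le\kappa\, d(q_i(h),q_i(h'))+\kappa
\end{equation}
for $1\le i\le k$ and all $g,h,h'\in G_0$.
\end{defn}

We write $\bar q$ for a quasi-inverse of $q$.

\begin{lem}\label{KKL}
If $X_1,\dots,X_k$ are Cayley graphs of non-elementary hyperbolic groups, then every quasi-isometry $q$ as above satisfies \eqref{inv} for some $G_0$ and $\kappa$.
\end{lem}

\begin{proof}
The asymptotic cones of $X_0$ are homeomorphic to a Euclidean space \cite{Pa}, and the other factors are of coarse type I in the sense of \cite{KKL}. So \cite[Theorem B]{KKL} gives the following. For every self-quasi-isometry $\theta$ of the product there are a permutation $\tau$ of $\{1,\dots,k\}$ and quasi-isometries $\theta_i:X_i\to X_{\tau(i)}$ with
$$d(\theta(x)_{\tau(i)},\theta_i(x_i))\le D\qquad(1\le i\le k),$$
where $D$ depends only on the quasi-isometry constants of $\theta$.

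Apply this to the maps $x\mapsto q(g\bar q(x))$, $g\in G$, whose constants are uniform. The permutations are unique, and they define a homomorphism from $G$ to the symmetric group. Let $G_0$ be its kernel, and let $\theta$ come from an element of $G_0$. Given $x$ and $x'$, obtain $x''$ from $x$ by replacing $x_i$ with $x'_i$. Then
$$d(\theta(x)_i,\theta(x')_i)\le d(\theta(x),\theta(x''))+2D,\qquad d(x,x'')=d(x_i,x'_i).$$
This gives \eqref{inv}.
\end{proof}

In the rest of this section, $F$ is a nonabelian free group of finite rank, viewed as the vertex set of its Cayley tree. We write $|w|$ for the reduced length, $d(u,v)=|u^{-1}v|$, and $B_r=\{w:|w|\le r\}$.

\begin{lem}\label{dense}
Let $A\subseteq F$ be an infinite set, any two points of which are joined by a chain in $A$ with steps of length at most $\lambda$. Suppose that $wA$ is at finite Hausdorff distance from $A$ for every $w\in F$. Then $F=AB_\lambda$.
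\end{lem}

\begin{proof}
The limit set of $A$ in $\partial F$ is nonempty, closed and $F$-invariant, so it is all of $\partial F$. Hence every vertex lies on the geodesic between two points of $A$. A chain joining these two points passes within distance $\lambda$ of that vertex.
\end{proof}

The next proposition is the main step. It is a coarse analogue of the superrigidity theorems for lattices in products of Shalom \cite{Sh} and Monod \cite{Mo}; see also \cite{BCFS}. We do not assume that the action is proper, and the proof uses no invariant measure.

\begin{prop}\label{split}
Let $G$ act by automorphisms on connected graphs $X$ and $Y$, so that the diagonal action on $X\times Y$ is cobounded. Assume that $Y$ is quasi-isometric to a connected graph of bounded valence. Let $\rho:G\to F$ be onto, and let $f:X\times Y\to F$ be a Lipschitz map such that $d(f(gz),\rho(g)f(z))$ is bounded independently of $g$ and $z$.

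Then the images of the horizontal slices $X\times\{y\}$ have uniformly bounded diameter, or the images of the vertical slices $\{x\}\times Y$ do.
\end{prop}

\begin{proof}
Suppose that neither conclusion holds. Let $\lambda$ be an integral Lipschitz constant for $f$. A \emph{horizontal move} is an ordered pair $(z,z')$ in one horizontal slice. Its \emph{length} is $d(z,z')$ and its \emph{increment} is $f(z)^{-1}f(z')$. Vertical moves are defined in the same way.

\medskip
\textbf{Step 1: available moves.} There is an integer $c$ for which the following statements hold, both for horizontal and for vertical moves.
\begin{enumerate}
\item[(T)] If $u$ is the increment of a move of length at most $n$, then from every point there is a move of length at most $n+c$ with increment in $B_cuB_c$.
\item[(D)] For every $w\in F$ there is $n(w)$ such that from every point there is a move of length at most $n(w)$ with increment in $B_cwB_c$.
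\end{enumerate}
By symmetry it suffices to treat horizontal moves. For (T), let the given move go from $(a,y_1)$ to $(b,y_1)$, and let $(x,y)$ be any point. Choose $g$ so that $g(a,y_1)$ is uniformly close to $(x,y)$. Then $g(b,y_1)$ is uniformly close to $(gb,y)$, and the move from $(x,y)$ to $(gb,y)$ is as required.

For (D), fix $(x_0,y_0)$ and put $A=f(X\times\{y_0\})$. This set is infinite, by (T) and our assumption. The set $\rho(g)A$ is at finite Hausdorff distance from $f(X\times\{gy_0\})$, hence from $A$. Lemma \ref{dense} gives $F=AB_\lambda$. So every $w\in F$ is within distance $\lambda$ of the increment of a horizontal move from $(x_0,y_0)$. Now apply (T) and enlarge $c$.

\medskip
\textbf{Step 2: avoiding cancellation.} There is an integer $c_1$ with the following property.
\begin{enumerate}
\item[(W)] For all $u_1,u_2,u_3\in F$ and every integer $\ell\ge c_1$, there is $w$ with $|w|=\ell$ such that
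$$|u_a\,s\,w\,s'\,u_3|\ge|u_a|+|u_3|+\ell-c_1\qquad(a=1,2,\quad s,s'\in B_{2c}).$$
\end{enumerate}
Indeed, choose $r$ so that there are more than $2|B_{2c}|$ reduced words of length $r$. One of them is an initial segment of no $(u_as)^{-1}$, and one of them is a terminal segment of no $(s'u_3)^{-1}$. For $\ell>2r$, there is a reduced word $w$ of length $\ell$ beginning with the first and ending with the second. Fewer than $r$ letters of $w$ cancel on either side, so $c_1=4r+4c$ works.

\medskip
\textbf{Step 3: the maximal horizontal speed.} Let $\omega(n)$ be the largest value of $|u|$ over the increments $u$ of horizontal moves of length at most $n$. This function is nondecreasing, subadditive and unbounded. Put $v=\lim\omega(n)/n=\inf\omega(n)/n$.

Take moves realizing $\omega(n)$ and $\omega(n')$, with increments $u$ and $u'$. Choose $w$ by (W), with $u_1=u_2=u$, $u_3=u'$ and $\ell=c_1$. Perform the first move, then a move given by (D) for $w$, and then a move given by (T) for $u'$. The total increment lies in $uB_cwB_{2c}u'B_c$. There are only finitely many possible $w$, so there is an integer $c_2$ with
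$$\omega(n+n'+c_2)\ge\omega(n)+\omega(n')-c_2$$
for all $n,n'$. Iterating gives $\omega(j(n+c_2))\ge j(\omega(n)-c_2)$. Letting $j\to\infty$, we obtain
\begin{equation}\label{speed}
vn\le\omega(n)\le vn+c_3,\qquad c_3=c_2(v+1).
\end{equation}
In particular $v>0$.

\medskip
\textbf{Step 4: detours.} For any $N$, choose $y\in Y$ and a path $x_0,\dots,x_N$ in $X$, with repetitions allowed, such that the points $P_j=f(x_j,y)$ satisfy $d(P_0,P_N)\ge vN$. Let $\gamma$ be the geodesic from $P_0$ to $P_N$. In a tree,
$$2d(P,\gamma)=d(P_0,P)+d(P,P_N)-d(P_0,P_N).$$
So \eqref{speed} gives
\begin{equation}\label{chain}
d(P_j,\gamma)\le c_3,\qquad d(P_i,P_j)\ge v(j-i)-2c_3\quad(i<j).
\end{equation}

By the hypothesis on $Y$, there is an integer $r_0$ such that for every $D$, each ball of radius $D$ in $Y$ is covered by at most $M(D)<\infty$ balls of radius $r_0$. Fix an integer $K>c_3$ and put $\ell=c_1+\lambda r_0+K$.

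For each $j$, apply (W) to $u_1=P_0^{-1}P_j$, $u_2=P_N^{-1}P_j$ and $u_3=1$. Then apply the vertical form of (D) at $(x_j,y)$. We get $y_j\in Y$ with
$$d(y,y_j)\le D,\qquad d(f(x_j,y_j),\gamma)\ge\lambda r_0+K,$$
where $D$ depends only on $\ell$. Replace $y_j$ by the centre of a covering ball which contains it. Now the $y_j$ take at most $M=M(D)$ values, and the points $P'_j=f(x_j,y_j)$ satisfy
$$d(P'_j,\gamma)\ge K,\qquad d(P'_j,P_j)\le\lambda(D+r_0).$$
Let $\pi_j$ be the projection of $P'_j$ to $\gamma$. By \eqref{chain}, there is $c_4$, independent of $N$, such that
$$d(\pi_i,\pi_j)\ge v(j-i)-c_4\qquad(i<j).$$

Choose an integer $t$ with $vt>c_4$, and take $N=tMn$. Among the multiples of $t$ in $[0,N]$ there are $j_0<\dots<j_n$ with the same value of $y_j$. The points $(x_{j_a},y_{j_a})$ lie in one horizontal slice, and the $\pi_{j_a}$ are different. Hence
$$d(\pi_{j_{a-1}},\pi_{j_a})+2K\le d(P'_{j_{a-1}},P'_{j_a})\le v(j_a-j_{a-1})+c_3.$$
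Summing over $a$ gives
$$v(j_n-j_0)-c_4+2Kn\le v(j_n-j_0)+c_3n.$$
This is false for large $n$.
\end{proof}

\begin{thm}\label{coarsesupport}
Let $q$ be a coarse product decomposition of $G$. For $\phi:G\to Q$, let $\sigma(\phi)$ be the set of $i\in\{0,\dots,k\}$ for which the slices in direction $i$ do not have uniformly bounded images under $\phi\bar q$. Then $\sigma$ is a support function. Moreover, $0\notin\sigma(\rho)$ for every surjection $\rho:G\to F$.
\end{thm}

\begin{proof}
Conditions (S1) and (S2) are clear. Let $\rho:G\to F$ be onto. The set $\sigma(\rho)$ does not depend on the choice of $\bar q$, and it is unchanged when we replace $G$ by $G_0$ and $F$ by $\rho(G_0)$. So we assume $G=G_0$.

\medskip
\textbf{The nilpotent factor.} Let $N_r$ be the set of $g\in G$ with $d(q_i(1),q_i(g))\le r$ for all $i\ge1$. Let $N$ be the image under $\bar q$ of the slice through $q(1)$ in direction $0$. Then $N$ lies in some $N_r$, and each $N_r$ lies in $NE_r$ for a finite set $E_r$. By \eqref{inv}, each translate $gN$ lies in some $N_r$, and so does $NN$. In particular $NN\subseteq NE$ for a finite set $E$.

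We claim that $A=\rho(N)$ is finite. Otherwise Lemma \ref{dense} applies, and $F=AB_\lambda$ for some $\lambda$. Put $A_n=\rho(\{g\in N:|g|\le n\})$. Since $X_0$ has polynomial growth, $|A_n|$ is bounded by a polynomial in $n$.

For every finite $S\subseteq F$ we have $|SB_r|\ge2^r|S|$. Choose $r$ with $2^r\ge2|E||B_\lambda|$, then $n_1$ with $B_r\subseteq A_{n_1}B_\lambda$, and let $n_2$ bound the lengths of the elements of $E$. Then
$$A_nB_r\subseteq A_nA_{n_1}B_\lambda\subseteq A_{n+n_1+n_2}\,\rho(E)B_\lambda.$$
Hence $|A_{n+n_1+n_2}|\ge2|A_n|$ for all $n$, a contradiction.

It follows that $\rho(N_r)$ is finite for every $r$. If $x,x'$ lie in a slice in direction $0$, then \eqref{inv} puts $\bar q(x)^{-1}\bar q(x')$ in a fixed $N_r$. So $0\notin\sigma(\rho)$.

\medskip
\textbf{The other factors.} Choose $c$ so that $q(G)$ is $c$-dense. For $i\ge1$, let $\Gamma_i$ be the Cayley graph of $G$ with respect to the possibly infinite set
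$$\{g:d(q_i(1),q_i(g))\le\kappa(2c+2)\}.$$
By \eqref{inv}, the map $q_i:\Gamma_i\to X_i$ is Lipschitz. Conversely, approximate the vertices of a path in $X_i$ within distance $c$ by points $q_i(h_j)$. By \eqref{inv} again, the $h_j$ form a path in $\Gamma_i$. So $q_i:\Gamma_i\to X_i$ is a quasi-isometry.

Let $Z=\Gamma_1\times\dots\times\Gamma_k$, with base point $o=(1,\dots,1)$. The diagonal action of $G$ on $Z$ is cobounded, because $q(G)$ is coarsely dense. For $z\in Z$, choose $g_z$ with $g_zo$ uniformly close to $z$, and put $f(z)=\rho(g_z)$.

For each $r$, the set $\{g:d(o,go)\le r\}$ lies in some $N_{r'}$, so it has finite image in $F$. Therefore $f$ is Lipschitz, and $d(f(gz),\rho(g)f(z))$ is bounded. For the same reason, $f(z_1,\dots,z_k)$ is uniformly close to
$$\rho\bar q(x_0,q_1(z_1),\dots,q_k(z_k))$$
for all $x_0\in X_0$. Thus $i\in\sigma(\rho)$ exactly when the slices of $Z$ in direction $i$ do not have uniformly bounded images under $f$.

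If $\sigma(\rho)$ contained $i$ and another index, this would contradict Proposition \ref{split} for $Y=\Gamma_i$ and $X=\prod_{j\ne i}\Gamma_j$. This proves (S3).
\end{proof}

\section{Fundamental groups which are measure equivalent to products}

The arguments of this section adapt the boundary method of Adams \cite{Ad}; compare \cite{HK,MS}. Let $(\Omega,m)$ be an ergodic measure equivalence coupling of $G$ with $\Lambda=\Lambda_1\times\dots\times\Lambda_k$. The group $\Lambda$ preserves the finite measure on $X=\Omega/G$, and $G$ preserves the finite measure on $\Omega/\Lambda$. All maps are measurable, and we ignore null sets.

Let $\phi:G\to Q$, with $Q\in\mathcal T$. A map from $\Omega$ to a $Q$-space is \emph{equivariant} if it is $G$-equivariant through $\phi$. Using a fundamental domain, fix an equivariant map $u_0:\Omega\to Q$. For $s\in\Lambda$, the function
$$c_s(\omega)=u_0(\omega)^{-1}u_0(s\omega)$$
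descends to $X$, and $c_{st}(x)=c_t(x)c_s(tx)$. Call a normal subgroup $\Delta$ of $\Lambda$ \emph{bounded} for $\phi$ if there is a $\Delta$-invariant equivariant map $\Omega\to Q$.

\begin{lem}\label{bounded}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta$ is bounded;
\item[(b)] there is no sequence $s_n\in\Delta$ with $c_{s_n}\to\infty$ in measure on $X$;
\item[(c)] there is a $\Delta$-invariant equivariant map $\Omega\to\ell^2(Q)$ which is nonzero on a set of positive measure.
\end{enumerate}
If $\Delta$ and $\Delta'$ are bounded, then so is $\Delta\Delta'$.
\end{lem}

\begin{proof}
Assume (a), and write the invariant map as $u_0b$, with $b:X\to Q$. Then $c_s(x)=b(x)b(sx)^{-1}$ for $s\in\Delta$. So the distributions of the $c_s$, $s\in\Delta$, form a tight family, and (b) follows. By the cocycle identity, tightness for $\Delta$ and $\Delta'$ gives tightness for $\Delta\Delta'$. Thus the last assertion will follow from the equivalence.

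Assume (b). There are a finite set $E\ni1$ and $\varepsilon>0$ such that $m\{x:c_s(x)\in E\}\ge\varepsilon$ for all $s\in\Delta$. Consider the Hilbert space of equivariant maps $\Omega\to\ell^2(Q)$ whose norm is square integrable over $X$. The group $\Lambda$ acts unitarily on it. Let $\xi(\omega)$ be the indicator function of $u_0(\omega)E$. Then $\langle\xi\circ s,\xi\rangle\ge\varepsilon$ for all $s\in\Delta$. The vector of least norm in the closed convex hull of the $\Delta$-orbit of $\xi$ is therefore invariant and nonzero. This is (c).

Assume (c). To a nonzero vector of $\ell^2(Q)$, associate the finite set on which its absolute value is maximal. Since $Q$ is torsion-free, it acts freely on its nonempty finite subsets. So we obtain a $\Delta$-invariant equivariant map to $Q$, defined on a $(G\times\Delta)$-invariant set of positive measure. As $\Delta$ is normal, the $\Lambda$-translates of this map have the same properties. Their domains cover $\Omega$ by ergodicity, and patching them gives (a).
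\end{proof}

\begin{thm}\label{MEsupport}
The rule $\sigma(\phi)=\{i:\Lambda_i\text{ is not bounded for }\phi\}$ is a support function.
\end{thm}

\begin{proof}
Condition (S1) is clear. If $\chi:G\to\Z$ has empty support, then $\Lambda$ is bounded by Lemma \ref{bounded}. We get an equivariant map $\Omega/\Lambda\to\Z$, hence a nonzero finite measure on $\Z$ which is invariant under $\chi(G)$. So $\chi=0$, and (S2) holds.

For (S3), let $\rho:G\to F$ be a surjection onto a nonabelian free group, and let $i\in\sigma(\rho)$. We show that $\Lambda'=\prod_{j\ne i}\Lambda_j$ is bounded. Choose $s_n\in\Lambda_i$ with $c_{s_n}\to\infty$ in measure, and put $u_n(\omega)=u_0(s_n\omega)$. Let $\overline F=F\cup\partial F$. After passing to a subsequence, the maps $\omega\mapsto\delta_{u_n(\omega)}$ converge weak-$*$ in the dual of $L^1(\Omega,C(\overline F))$. The limit is an equivariant map $\nu:\Omega\to\Prob(\overline F)$. It takes values in $\Prob(\partial F)$, since $u_n\to\infty$ in measure on sets of finite measure.

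An element $t\in\Lambda'$ commutes with $s_n$, so
$$u_n(t\omega)=u_n(\omega)c_t(s_n\omega).$$
The distribution of $c_t\circ s_n$ on $X$ does not depend on $n$. For $h\in C(\overline F)$ and fixed $e\in F$, we have $h(we)-h(w)\to0$ as $w\to\infty$. Hence $\nu$ is $\Lambda'$-invariant.

Replace $\nu$ by $\sum_{s\in\Lambda_i}a_s\,\nu\circ s$, where $a_s>0$ and $\sum a_s=1$. The new map is still equivariant and $\Lambda'$-invariant, and now the support of the measure $\nu_\omega$ is $\Lambda$-invariant. By ergodicity there are two cases.

\textbf{Case 1:} the support has at most two points almost everywhere. Integrate the uniform measure on it over $\Omega/\Lambda$. This gives a nonzero finite $F$-invariant measure on $\partial F$, which is impossible.

\textbf{Case 2:} the support has at least three points almost everywhere. Restrict $\nu_\omega^{\otimes3}$ to triples of different points, and push it forward by the map taking a triple to the centre of its tripod. The result is a nonzero element of $\ell^1(F)\subseteq\ell^2(F)$, which depends equivariantly and $\Lambda'$-invariantly on $\omega$. By Lemma \ref{bounded}, $\Lambda'$ is bounded.
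\end{proof}

The next lemma is a case of Sako's theorem on Ozawa's class $\mathcal S$ \cite{Sa}. We include a direct proof.

\begin{lem}\label{solid}
The group $\F_2\times\Z$ does not measurably embed in a hyperbolic group or in a countable amenable group.
\end{lem}

\begin{proof}
Such a group $\Gamma$ admits a map $\mu:\Gamma\to\Prob(\Gamma)$ such that, for all $s,t\in\Gamma$,
$$\|\mu(sxt)-s\mu(x)\|_1\to0\qquad\text{as }x\to\infty;$$
see \cite[Chapter 15]{BO}. Suppose that $\Omega'$ is a coupling of $\F_2\times\langle z\rangle$ with $\Gamma$, and that $Y$ is a fundamental domain of finite measure for $\Gamma$.

For $y\in Y$, write $z^ny=v_n(y)y_n$, with $v_n(y)\in\Gamma$ and $y_n\in Y$. Since $\langle z\rangle$ has a fundamental domain, $m(Y\cap z^{-n}\gamma Y)\to0$ for each $\gamma\in\Gamma$. That is, $v_n\to\infty$ in measure. Define $\xi_n\in L^1(\Omega')$ by
$$\xi_n(\gamma y)=\mu(v_n(y))(\gamma^{-1}).$$
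Then $\xi_n\ge0$ and $\int\xi_n=m(Y)$.

Fix $a\in\F_2$, and write $ay=b(y)y'$, with $b(y)\in\Gamma$ and $y'\in Y$. Since $a$ commutes with $z$, we have $v_n(y')=b(y)^{-1}v_n(y)b(y_n)$. Therefore
$$\|\xi_n\circ a-\xi_n\|_1=\int_Y\bigl\|\mu\bigl(b(y)^{-1}v_n(y)b(y_n)\bigr)-b(y)^{-1}\mu(v_n(y))\bigr\|_1\,dy.$$
The map $y\mapsto y_n$ preserves measure, so the right side tends to $0$. Integrating $\xi_n/m(Y)$ over the translates of a fundamental domain of $\F_2$ gives asymptotically invariant probability measures on $\F_2$. But $\F_2$ is not amenable.
\end{proof}

\section{Main theorems}

\begin{thm}\label{general}
Let $U$ be a smooth connected complex quasi-projective variety with a dependent family of pencils, and let $G=\pi_1(U)$.
\begin{enumerate}
\item If $\Lambda_1\times\dots\times\Lambda_k$ has finite index in $G$, then some $\Lambda_i$ contains $\F_2\times\Z$.
\item If $\Lambda_1\times\dots\times\Lambda_k$ is an open subgroup of $\widehat G$ with closed factors, then some $\Lambda_i$ contains $\widehat{\F}_2\times\widehat\Z$ as a closed subgroup.
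\item If $q:G\to X_0\times\dots\times X_k$ is a coarse product decomposition, then $\F_2\times\Z$ embeds quasi-isometrically in some $X_i$ with $i\ge1$.
\item If $G$ is measure equivalent to a product $\Lambda_1\times\dots\times\Lambda_k$ of countable groups, then $\F_2\times\Z$ measurably embeds in some $\Lambda_i$.
\end{enumerate}
\end{thm}

\begin{proof}
In each case, Proposition \ref{virtual}, Theorem \ref{coarsesupport} or Theorem \ref{MEsupport} provides a support function $\sigma$. By Proposition \ref{colour}, two distinct pencils $f,f'$ have the same colour $i$. Take $\Phi$ and $\iota:R\to G$ as in Lemma \ref{subgroup}. By (S1), $\sigma(\Phi)\subseteq\{i\}$.

(1) On $H=\prod\Lambda_j$, the map $\Phi$ factors through the projection to $\Lambda_i$. Since $\Phi\iota$ is injective, $\iota^{-1}(H)$ embeds in $\Lambda_i$. This subgroup has finite index in $R$, so it contains a copy of $R$.

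(2) In the same way, an open subgroup of $\widehat R$ embeds in $\Lambda_i$. By Hall's theorem it contains a copy of $\widehat R$.

(3) We have $i\ge1$ by Theorem \ref{coarsesupport}. Passing from $q(g)$ to $q(h)$ one coordinate at a time, we find a constant $c$ with
$$d(\Phi(g),\Phi(h))\le c\,d(q_i(g),q_i(h))+c.$$
The map $q_i\iota$ is Lipschitz, and $\Phi\iota$ is a quasi-isometric embedding. Hence $q_i\iota$ is a quasi-isometric embedding.

(4) By Lemma \ref{bounded}, the group $\Lambda'=\prod_{j\ne i}\Lambda_j$ is bounded for $\Phi$. So there is an equivariant map $u:\Omega/\Lambda'\to F_f\times F_{f'}$. The group $R$ acts freely on the target through $\Phi\iota$, and the preimage of a transversal is a fundamental domain for $R$ in $\Omega/\Lambda'$. The commuting action of $\Lambda_i$ has a fundamental domain of finite measure. Thus $R$ measurably embeds in $\Lambda_i$.
\end{proof}

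We can now give the characterization of arrangements without cycles. The equivalence of (1) and (2) is the theorem of \cite{Fa,ELST}.

\begin{thm}\label{main}
Let $\Sigma$ be a line arrangement in $\CP^2$, and let $G=\pi_1(\CP^2-\Sigma)$. The following are equivalent:
\begin{enumerate}
\item $\beta(\Sigma)=0$;
\item $G$ is a direct product of free groups of finite rank;
\item $G$ is quasi-isometric to a direct product of hyperbolic groups and a finitely generated nilpotent group;
\item $G$ is measure equivalent to a direct product of hyperbolic groups and a countable amenable group;
\item a subgroup of finite index in $G$ is a direct product of groups, none of which contains $\F_2\times\Z$;
\item an open subgroup of $\widehat G$ is a direct product of free profinite groups;
\item $G$ is residually free and of type $FP_\infty$.
\end{enumerate}
Moreover, if $\mathcal C\subset\CP^2$ is any curve containing a line arrangement with a cycle, then $\pi_1(\CP^2-\mathcal C)$ satisfies none of (2)--(7).
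\end{thm}

\begin{proof}
Fan's theorem \cite{Fa} says that (1) implies (2), and (2) clearly implies (3)--(7). It remains to prove the last assertion, which includes the case $\mathcal C=\Sigma$. The pencils of Lemma \ref{cycle} restrict to a dependent family on $U=\CP^2-\mathcal C$, so Theorem \ref{general} applies.

Its first part excludes (5), and hence (2). Its second part excludes (6), since a free profinite group has cohomological dimension at most one and so contains no $\widehat\Z^2$. Its fourth part and Lemma \ref{solid} exclude (4).

In (3), the elementary hyperbolic factors are virtually cyclic, and up to quasi-isometry we may absorb them into the nilpotent factor. By Lemma \ref{KKL} we then have a coarse product decomposition. No hyperbolic group contains a quasi-isometric copy of $\Z^2$, so the third part of Theorem \ref{general} excludes (3).

Finally, a residually free group of type $FP_\infty$ is virtually a direct product of limit groups \cite[Corollary 1.1]{BHMS}. In a limit group, nontrivial elements have abelian centralizers, so there is no subgroup $\F_2\times\Z$. Hence (7) implies (5), and (7) is excluded too.
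\end{proof}

\begin{rmrk}
The complete quadrilateral has cycles, and its group $\F_3\rtimes\F_2$ has cohomological dimension two. So $\F_2\times\Z$ cannot be replaced in (5) by $\F_2\times\Z^2$ or by $\Z^3$.
\end{rmrk}

\begin{rmrk}
A generic plane section of a hyperplane arrangement in $\CP^d$, $d\geq2$, has the same group. So Theorem \ref{main} holds in every dimension, with the multiple points replaced by the flats of codimension two which lie in at least three hyperplanes. In particular, the group of an aspherical arrangement is residually free if and only if the incidence graph of these flats has no cycle. For pure braid groups this is due to Cohen, Falk and Randell \cite{CFR2}.
\end{rmrk}

We end with the converse of the Oka--Sakamoto theorem for subgroups of finite index.

\begin{thm}\label{virtualOS}
Let $\Sigma$ have at least three lines. Suppose that $\Lambda_1\times\Lambda_2$ has finite index in $G=\pi_1(\CP^2-\Sigma)$, and that neither factor is contained in $[G,G]$. Then there are a line $L\in\Sigma$ and a partition of $\Sigma-\{L\}$ into nonempty sets $\Sigma_1,\Sigma_2$, such that every line of $\Sigma_1$ meets every line of $\Sigma_2$ in a double point of $\Sigma$.
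\end{thm}

\begin{proof}
Suppose that $I(\Sigma)-\{L\}$ is connected for every line $L$. Since there are at least three lines, $I(\Sigma)$ is connected. Also, any two multiple points on a line $L$ lie on a cycle, obtained by joining them in $I(\Sigma)-\{L\}$.

Use the support function of Proposition \ref{virtual}(1). By Proposition \ref{colour}(2) and connectedness, all the pencils $f_p$ have the same colour, say $1$. The classes $e_L-e_{L'}$, for lines through a common multiple point, generate $\operatorname{Hom}(G,\Z)$. So every homomorphism $G\to\Z$ kills $\Lambda_2$. As $G/[G,G]$ is free abelian, $\Lambda_2\subseteq[G,G]$, a contradiction.

Thus $I(\Sigma)-\{L\}$ is disconnected for some $L$. Each of its components contains a line. Let $\Sigma_1$ consist of the lines in one component, and $\Sigma_2$ of the remaining lines other than $L$.
\end{proof}

\begin{rmrk}
For $G=\Lambda_1\times\Lambda_2$, Williams \cite{Wi2} states this conclusion for arbitrary nontrivial factors. Our argument does not treat a factor contained in $[G,G]$, and we do not know whether an infinite factor of a subgroup of finite index can lie there. Such factors play no role in Theorems \ref{general} and \ref{main}.
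\end{rmrk}

\begin{thebibliography}{99}

\bibitem{Ad} S. Adams, \emph{Indecomposability of equivalence relations generated by word hyperbolic groups}, Topology 33 (1994), 785--798.

\bibitem{BCFS} U. Bader, P.-E. Caprace, A. Furman and A. Sisto, \emph{Hyperbolic actions of higher-rank lattices come from rank-one factors}, arXiv:2206.06431.

\bibitem{BHMS} M. R. Bridson, J. Howie, C. F. Miller III and H. Short, \emph{Subgroups of direct products of limit groups}, Ann. of Math. 170 (2009), 1447--1467.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES 92 (2000), 151--194.

\bibitem{CFR1} D. C. Cohen, M. J. Falk and R. C. Randell, \emph{Discriminantal bundles, arrangement groups, and subdirect products of free groups}, arXiv:1008.0417.

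\bibitem{CFR2} D. C. Cohen, M. J. Falk and R. C. Randell, \emph{Pure braid groups are not residually free}, in: Configuration spaces, Ed. Norm., Pisa, 2012, 213--230.

\bibitem{DPS} A. Dimca, \c{S}. Papadima and A. I. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009), 405--457.

\bibitem{ELST} M. Eliyahu, E. Liberman, M. Schaps and M. Teicher, \emph{The characterization of a line arrangement whose fundamental group of the complement is a direct sum of free groups}, Algebr. Geom. Topol. 10 (2010), 1285--1304.

\bibitem{Fa} K.-M. Fan, \emph{Direct product of free groups as the fundamental group of the complement of a union of lines}, Michigan Math. J. 44 (1997), 283--291.

\bibitem{Fu} A. Furman, \emph{Gromov's measure equivalence and rigidity of higher rank lattices}, Ann. of Math. 150 (1999), 1059--1081.

\bibitem{Ha} M. Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

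\bibitem{HK} G. Hjorth and A. S. Kechris, \emph{Rigidity theorems for actions of product groups and countable Borel equivalence relations}, Mem. Amer. Math. Soc. 177 (2005), no. 833.

\bibitem{Ja} M. Jarden, \emph{A Karrass--Solitar theorem for profinite groups}, J. Group Theory 9 (2006), 139--146.

\bibitem{KKL} M. Kapovich, B. Kleiner and B. Leeb, \emph{Quasi-isometries and the de Rham decomposition}, Topology 37 (1998), 1193--1211.

\bibitem{Mo} N. Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. 19 (2006), 781--814.

\bibitem{MS} N. Monod and Y. Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. 164 (2006), 825--878.

\bibitem{OS} M. Oka and K. Sakamoto, \emph{Product theorem of the fundamental group of a reducible curve}, J. Math. Soc. Japan 30 (1978), 599--602.

\bibitem{Pa} P. Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems 3 (1983), 415--445.

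\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Sa} H. Sako, \emph{The class $\mathcal S$ as an ME invariant}, Int. Math. Res. Not. (2009), 2749--2759.

\bibitem{Sh} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. 141 (2000), 1--54.

\bibitem{Wi1} K. Williams, \emph{Line arrangements and direct sums of free groups}, arXiv:1009.5271.

\bibitem{Wi2} K. Williams, \emph{A converse to a theorem of Oka and Sakamoto for complex line arrangements}, arXiv:1208.2898.

\end{thebibliography}

\end{document}
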